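# Exact Reflection Amplitude of the Ising Model in a Weak Random Boundary Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reflection amplitude of the massive Ising model in a quenched boundary field of mean $\mu$ and variance $\Delta$ is derived from the lattice, without replicas and without assuming integrability. In the continuum limit with $\Delta\ln\xi$ fixed, $\xi$ being the correlation length, the amplitude is self-averaging. It equals the Ghoshal–Zamolodchikov amplitude with $\mu^2$ divided by $1+\frac4\pi(1+\sqrt2)\Delta\ln\xi$. Its leading sample-to-sample fluctuations are also determined.

## 1. Introduction

The Ising model in a uniform boundary field was solved on the lattice by McCoy and Wu [1]. Its reflection amplitude and boundary state were found in [2,3]. De Martino, Moriconi and Mussardo [4] asked what replaces this amplitude when the field is random. They argued that the theory of $n$ replicas is integrable, solved the unitarity and crossing equations, and continued the solution to $n=0$. Their proposal does not contain the variance $\Delta$, and they tentatively assigned it to $\Delta=\infty$.

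Information on the dependence on $\Delta$ comes from the replica renormalization group [5,6]. At lowest order it predicts that, on a scale $\xi$, the variance and the squared mean field are both reduced by a factor $1+{\rm const}\cdot\Delta\ln\xi$. Simulations support this prediction [7], but we know of no proof. Here we prove it in the continuum limit at fixed $\Delta\ln\xi$, evaluate the constant, and obtain the reflection amplitude. Such weak-coupling limits are familiar from other marginal problems [8,9].

Consider the square-lattice model with coupling $J<J_c$ on a half-infinite cylinder of odd circumference $N$. Put
$$z=\tanh J,\qquad m=\frac{1-z^2e^{4J}}{z(e^{4J}-1)},\qquad \alpha=\frac1{\pi z_c}=\frac{1+\sqrt2}{\pi}.$$
Near the critical point, $m$ is the inverse correlation length. The boundary spins feel the fields $h_x=\mu+\sqrt\Delta\,\omega_x$. The $\omega_x$ are independent copies of an odd, uniformly Lipschitz function of a standard Gaussian variable. We let $N\to\infty$ with
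$$mN\to M\in(0,\infty),\qquad \mu\sqrt N\to\hat\mu\in\mathbb R,\qquad \Delta\ln N\to\lambda\in[0,\infty),\tag{1.1}$$
and assume $\mathbb E\omega^2\to1$ and $\sqrt\Delta\sup|\omega|\to0$. Gaussian variables clipped at $\pm\Delta^{-1/4}$ are an example.

For every $\lambda$, the result is
$$\mathcal R(\theta)=-i\coth\Big(\frac{i\pi}4-\frac\theta2\Big)\frac{\kappa+i\sinh\theta}{\kappa-i\sinh\theta},\qquad \kappa=1+\frac{2\pi\alpha\,\mu^2/m}{1+4\alpha\Delta\ln(1/m)}.\tag{1.2}$$
This is the high-temperature form of the amplitude of [2], with a renormalized field.

Section 2 sets up the scattering problem for one sample and states the result precisely. Section 3 derives a sum rule, and Section 4 treats the disorder averages. In Section 5 a functional equation fixes the form of the amplitude and the sum rule fixes $\kappa$. Section 6 compares the result with [4]. One Fourier estimate is proved in Appendix A.

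## 2. Boundary scattering on the lattice

Let $t_x=\tanh h_x$. Zero-field boundary correlations are Pfaffians [10], so
$$Z(h)=\Big\langle\prod_x(1+t_x\sigma_x)\Big\rangle_0=\sum_{|S|\ \rm even}\ \prod_{x\in S}t_x\ {\rm Pf}\,[c(y-x)]_{x,y\in S}>0.\tag{2.1}$$
Here $c(r)=N^{-1}\sum_kC(k)\sin kr$, where $k\in(-\pi,\pi]$ runs over the odd multiples of $\pi/N$. The function $C$ is odd, and for $0<k<\pi$
$$zC=\sqrt{1+b^2}-b,\qquad b=\frac m2\cot\frac k2+b_1\tan\frac k2,\qquad b_1=\frac{e^{4J}-z^2}{2z(e^{4J}-1)}.\tag{2.2}$$
Indeed, in the fermionic transfer matrix [11], adding a row multiplies $C$ by $z^2$ and then multiplies $\tan(k/2+\arctan C)$ by $e^{4J}$. The two fixed points of this map, which give the eigenvectors, are $C$ and $-1/(z^2C)$. For $k=K/N$ with $K=M\sinh\theta$ fixed,
$$C(k)\to c_K=\pi\alpha\tanh(\theta/2).$$

### The scattering problem

Let $s$ be an antiperiodic incoming wave. The unknowns are $u_x,\psi_x$ on sites and $a_j$ on links $j\in\mathbb Z+\frac12$; $a$ is the lattice form of the auxiliary boundary fermion of [2]. With $\bar a_x=\frac12(a_{x+1/2}+a_{x-1/2})$, the equations are
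$$a_{x+1/2}-a_{x-1/2}=2t_x\psi_x,\qquad u_x=t_x\bar a_x,\qquad \psi_x=s_x+\sum_yc(x-y)u_y.\tag{2.3}$$
For antiperiodic $a$ one has $\bar a_x=\sum_y{\rm sign}(x-y)t_y\psi_y$. The minor summation formula for Pfaffians then shows that the system has determinant $Z^2$. Call its unique solution $B$, with link values $B_j$, and write $u=\mathsf Ts$. The matrix $\mathsf T$ is antisymmetric. With $\langle f,g\rangle=\sum_xf_xg_x$, $k=K/N$ and $k'=K'/N$, define
$$\tau_N(K,K')=N^{-1}\langle e^{-ikx},\mathsf Te^{ik'x}\rangle .$$

This quantity determines the part of the boundary state that is even under spin reversal. In Jordan–Wigner fermions that part is $\exp(\sum_{x<y}t_xt_yd_x^\dagger d_y^\dagger)|{\rm free}\rangle$. It is Gaussian, so its multi-particle overlaps, divided by the vacuum overlap, are Pfaffians of two-particle amplitudes $\mathcal K$.

Particle operators are linear in $d,d^\dagger$, and the normalized matrix element of $d_yd_x$ is the derivative of $\ln Z$ with respect to the $(x,y)$ entry of the kernel, namely $\mathsf T_{yx}$. Thus $\mathcal K$ is affine in $\tau_N$, with field-independent coefficients. For a uniform field, $i\tau_N(K,K)=t^2/(\tan\frac k2+t^2C)$, and the two eigenvectors give
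$$\frac{\mathcal K}{\mathcal K_{\rm free}}=\frac{\tan\frac k2-t^2/(z^2C)}{\tan\frac k2+t^2C}=1-i\Big(C+\frac1{z^2C}\Big)\tau_N(K,K).\tag{2.4}$$
The last expression therefore holds for every field.

**Theorem.** *Put*
$$H^2=\frac{\hat\mu^2}{1+4\alpha\lambda},\qquad \Psi_K=\frac1{1+2H^2c_K/K}.$$
*For fixed odd multiples $K,K'$ of $\pi$, the following hold in mean square in the limit (1.1):*
$$\tau_N(K,K')\to-\frac{2iH^2}{K}\Psi_K\,\delta_{KK'},\tag{2.5}$$
$$\frac{\tau_N-\mathbb E\tau_N}{\sqrt\Delta}=-\frac{2i\hat\mu\,\Psi_K\Psi_{K'}}{1+4\alpha\lambda}\Big(\frac1K+\frac1{K'}\Big)\frac1{\sqrt N}\sum_x\omega_xe^{i(k'-k)x}+o(1).\tag{2.6}$$

Inserting (2.5) in (2.4) gives
$$\frac{\mathcal K}{\mathcal K_{\rm free}}\to\coth^2\frac\theta2\ \frac{\cosh\theta-\kappa}{\cosh\theta+\kappa},\qquad\kappa=1+\frac{2\pi\alpha H^2}M .$$
With $\mathcal K_{\rm free}=i\tanh\frac\theta2$ and $\mathcal K(\theta)=\mathcal R(\frac{i\pi}2-\theta)$, this is (1.2). Equation (2.6) is the linear response of this amplitude to a white-noise field of variance $\Delta/(1+4\alpha\lambda)$.

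### Reversing the field

Cut the ring at a link $j_0$. Let $h^I$ be the field with its sign reversed on an arc $I$, and $h^{<j}$ the field reversed between the cut and $j$. If the two end values of $a$ are left free, the general solution of (2.3) is $B+{\rm const}\cdot A$, where $A$ has $s=0$ and
$$A_j=\frac{Z(h^{<j})}{Z(h)},\qquad \frac{\psi^A_x}{\bar A_x}=-\langle\sigma_x\rangle_{h^{<x},\ h_x=0}.\tag{2.7}$$
The first equation in (2.3) holds because $Z$ is affine in $t_x$. The third is the expansion of the Pfaffians (2.1) along the row $x$, in which terms with $x$ repeated vanish. Note that $A>0$, and $A=1$ at both ends.

Two solutions, with fields $t$ and $t'$, obey
$$(aa')_{x+1/2}-(aa')_{x-1/2}=2(u\psi'+u'\psi)_x+2(t'_x-t_x)W_x,\qquad W_x=\bar a_x\psi'_x-\bar a'_x\psi_x.\tag{2.8}$$
Sum over $x$ and use that $c$ is odd. With $\partial_x=\partial/\partial t_x$ and $w_x=W_x(A,B)$,
$$B_{j_0}=-\langle u^A,s\rangle,\qquad\partial_xB_{j_0}=-w_x,\qquad\partial_x\langle s',\mathsf Ts\rangle=-W_x(B',B).\tag{2.9}$$

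Put $\varphi_j=B_j/A_j$ and $\bar\varphi_x=\bar B_x/\bar A_x$. The solution $B-\varphi_jA$ vanishes on the link $j$. Reversing its $a$ to the left of $j$ gives a solution for $h^{<j}$, and comparison of end values yields
$$\varphi_j(h)=B_{j_0}(h^{<j}).\tag{2.10}$$
By (2.7) and (2.9), $ZB_{j_0}$ is affine in $t_x$, so $Z^2w_x$ does not depend on $t_x$. Computing $\varphi_{x+1/2}-\varphi_{x-1/2}$ from (2.3) and from (2.10) then gives
$$w_x(h^{<x})=w_x(h)/A_{x-1/2}^2.\tag{2.11}$$

Finally, for $y\ne x$,
$$\partial_yw_x=w_x\,\partial_y\ln\bar A_x+w_y\,\partial_x\ln\bar A_y+(\bar\varphi_y-\bar\varphi_x)\bar A_x^2\,\partial_y(\psi^A_x/\bar A_x).\tag{2.12}$$
To see this, note that the derivative $\partial_y$ of a solution depends linearly on its values $(\bar a_y,\psi_y)$. For $B-\bar\varphi_yA$ these are $(0,w_y/\bar A_y)$. Hence $\partial_yB=\bar\varphi_y\partial_yA+(w_y/\bar A_y)E$, where $E$ is the antiperiodic solution with $s=0$ and an extra jump $2$ in $a$ at $y$. Summing (2.8) with this jump included gives $E_{j_0}=-\bar A_y$ and $W_x(A,E)=\partial_x\bar A_y$. Insert these in $\partial_yw_x=W_x(\partial_yA,B)+W_x(A,\partial_yB)$ and split $B=(B-\bar\varphi_xA)+\bar\varphi_xA$.

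## 3. A sum rule

The identity of this section is related to Cotlar's identity for the Hilbert transform and to Smirnov's primitive of the squared fermion [12]. Below, $\lesssim$ hides constants independent of $N$.

Take $j_0=-N/2$ and $\ell(r)=\frac N\pi\sin\frac{\pi r}N$. Given a solution, let $\zeta$ be either a site where $\bar a$ vanishes or a point with ${\rm Im}\,\zeta>0$. Define
$$\chi(x)=\frac{\cos(\pi x/N)}{\cos(\pi\zeta/N)},\qquad F(x)=\frac{\chi(x)}{\ell(x-\zeta)},\qquad v_x=\frac{u_x}{\ell(x-\zeta)},$$
with $F=v=0$ at $x=\zeta$, and $F=0$ for $|x|>N/2$. Away from these points,
$$F(x)-F(y)=\frac{\ell(y-x)}{\ell(x-\zeta)\,\ell(y-\zeta)}.$$
Multiply (2.8), for two equal solutions, by $F$ and sum. The result is
$$V(v,v)+\tfrac12\sum_j\gamma_ja_j^2=2\langle\chi s,v\rangle,\qquad\gamma_j=F(j-\tfrac12)-F(j+\tfrac12),\tag{3.1}$$
where $V$ is the bilinear form with periodic kernel $\ell(r)c(r)$. If $\zeta$ is a site, (2.3) also gives
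$$\psi_\zeta=s_\zeta-V(\delta_\zeta,v).\tag{3.2}$$

The symbol of $V$ at $p\in2\pi\mathbb Z/N$ is the average of $C'$ over $[p-\frac\pi N,p+\frac\pi N]$. From (2.2),
$$C'=\frac{|C|}{\sqrt{1+b^2}}\Big[\frac m{4\sin^2(k/2)}-\frac{b_1}{2\cos^2(k/2)}\Big].$$
The first term is $\lesssim m/(m^2+k^2)$, and comparable to this for $|k|\le1$. The second term is bounded. Adding $1/N$ to both, we obtain $V=V_+-V_-$, with $V_-$ bounded on $\ell^2$ and
$$V_+(v,v)=\sum_p\nu_p\hat v(p)\hat v(-p),\qquad\nu_p\asymp\frac1{1+N^2p^2},\qquad\hat v(p)=\sum_xv_xe^{-ipx}.\tag{3.3}$$
For fixed $P$, $\nu_{P/N}\to(c_{P+\pi}-c_{P-\pi})/2\pi$. These limits sum to $\alpha$ and define a form $V_\infty$. It also follows that $\ell(r)c(r)$ is bounded.

For $s=\sum_ks_ke^{ikx}$ we use the norm $|s|^2=\sum_k(1+N^2k^2)|s_k|^2$. We write $t_*=\sup|t_x|$, which tends to zero.

**Lemma 1.** *Let $s$ be real with $|s|\lesssim1$, and let $\zeta$ be a site with $|\zeta|\le3N/8$. For large $N$ and every sample, the solution $B-\bar\varphi_\zeta A$ satisfies*
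$$V_+(v,v)+\sum_{|j-\zeta|>1}\gamma_ja_j^2+\psi_\zeta^2\lesssim1.\tag{3.4}$$
*In particular $|w_\zeta|\lesssim\bar A_\zeta$. For $\zeta=0$ and $\Lambda\ge1$,*
$$\sum_{|p|>\Lambda/N}\nu_p|\hat v(p)|^2\lesssim1/\Lambda.\tag{3.5}$$

*Proof.* For $|j-\zeta|>1$ we have $\gamma_j\asymp(j-\zeta)^{-2}$. On the two remaining links, $\gamma_j=O(1)$ and $a_j=\pm t_\zeta\psi_\zeta$. Since $u=t\bar a$, the sum $\sum v_x^2$ is at most a constant times $t_*^2$ times the left side of (3.4).

By (3.3), $|\langle\chi s,v\rangle|\lesssim V_+(v,v)^{1/2}$. By (3.2), $\psi_\zeta^2\lesssim1+V_+(v,v)+\sum v_x^2$. Insert these bounds in (3.1) and absorb the terms containing $t_*^2$. This proves (3.4), and $\psi_\zeta=w_\zeta/\bar A_\zeta$. The bound (3.5) is proved in Appendix A. ∎

## 4. Quenched averages

In Lemmas 2 and 3 the means $\mu_x$ may depend on the site, with $|\mu_x|\le|\mu|$. This family of laws is closed under reversal on arcs. We write $\|\cdot\|_r$ for the $L^r$ norm over the disorder, $r\ge2$. Quantities linear in $s$ are measured in the Hilbert norm dual to $|s|$.

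We use two known tools. The FKG inequality and Corollary 1.3 of Ding, Song and Sun [13] give, for arbitrary fields,
$$0\le\langle\sigma_x\sigma_y\rangle_h-\langle\sigma_x\rangle_h\langle\sigma_y\rangle_h\le\langle\sigma_x\sigma_y\rangle_0\lesssim1/{\rm dist}(x,y).\tag{4.1}$$
The Maurey–Pisier inequality [14] gives
$$\|G-\mathbb EG\|_r^2\lesssim r\Delta\sum_x\Big\|\frac{\partial G}{\partial h_x}\Big\|_r^2,\qquad\mathbb Ee^{G-\mathbb EG}\le\mathbb E\,e^{{\rm const}\cdot\Delta\sum_x(\partial G/\partial h_x)^2},\tag{4.2}$$
the first for Hilbert-valued $G$ and the second for real $G$.

Suppose that $G$ changes sign when $h$ is reversed on $I$. Its average over the fields in $I$ then vanishes when their means are zero. Scaling these means up from zero and applying (4.2) conditionally, we get
$$\|G\|_r\lesssim\Big(r\Delta\sum_{x\in I}G_x^2\Big)^{1/2}+|\mu|\sum_{x\in I}G_x,\tag{4.3}$$
where $G_x$ bounds $\|\partial G/\partial h_x\|_r$ along this scaling. The second term alone bounds $|\mathbb EG|$. Put
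$$g(d)=\sqrt{\Delta/d}+N^{-1/2}\ln(2N/d),\qquad\text{so that}\quad\sum_{d\le N}g(d)^2\lesssim1 .$$

**Lemma 2.** *Let $A_I=Z(h^I)/Z(h)$. If $x$ is at distance $d$ from the nearer end of $I$, then $\|\partial_x\ln A_I\|_r\lesssim\sqrt r\,g(d)$. Moreover $A_Ie^{-\mathbb E\ln A_I}\to1$ in every $L^r$, and*
$$|\mathbb E\ln A_I|\lesssim\frac{|I|}N\ln\frac{2N}{|I|}.$$

*Proof.* For $x\notin I$, $\partial\ln A_I/\partial h_x=\langle\sigma_x\rangle_{h^I}-\langle\sigma_x\rangle_h$. This is odd under reversal on $I$, so (4.1) and (4.3) give the first bound. For $x\in I$, use $Z(h^I)=Z(h^{I^c})$.

It follows that $\|\Delta\sum_x(\partial_x\ln A_I)^2\|_r\lesssim r\Delta\to0$. By (4.2), every exponential moment of $\ln A_I-\mathbb E\ln A_I$ tends to $1$.

Finally, $\mathbb E\ln A_I=0$ at zero means. Scaling the means up gives $|\mathbb E\ln A_I|\lesssim\mu^2\sum_{x\in I,\,y\notin I}1/{\rm dist}(x,y)$. ∎

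Thus all positive and negative moments of $A_j$ are bounded. Also $A_j/A_{j'}$ is a ratio of the same type, for a reversed field and the arc between $j$ and $j'$. It is therefore close to $1$ when $|j-j'|/N$ is small.

**Lemma 3.** *(a) $\|B_j\|_r\lesssim\sqrt N$.*

*(b) $\|w_x\|_r\lesssim\sqrt N\,g(d)$, where $d$ is the distance from $x$ to the cut.*

*(c) If $x$ is at distance at least $N/4$ from the cut, then $\|\partial_xw_x\|_r\lesssim1$. For $y\neq x$, $\|\partial_yw_x\|_r\lesssim g(d)$, where $d$ is the distance from $y$ to the nearer of $x$ and the cut.*

*Proof.* Lemmas 1 and 2 give $\|w_x\|_r\lesssim1$ at distance at least $N/8$ from the cut. For links $j,j'$ in that region, (2.9), (2.10) and (4.3) give
$$\|\varphi_j-\varphi_{j'}\|_r\lesssim\sqrt{\Delta|j-j'|}+|\mu||j-j'|\lesssim\sqrt N.\tag{4.4}$$
Take $j'\approx j+N/2$ and use two cuts, one near $j-N/4$ and one (primed) near $j+N/4$. Since $B_{j+N}=-B_j$,
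$$B_j\Big(\frac{A_{j'}}{A_j}+\frac{A'_{j'}}{A'_{j+N}}\Big)=A_{j'}(\varphi_j-\varphi_{j'})+A'_{j'}(\varphi'_{j'}-\varphi'_{j+N}).$$
All the $A$'s are positive, so (a) follows.

Differentiating (2.10) expresses the quantity $w^{(j)}$, defined with the cut at $j$, through $w$:
$$w_x^{(j)}(h)=\pm A_j\,w_x(h^{<j})-B_j\,\partial_x\ln A_j,\tag{4.5}$$
with the plus sign for $x>j$. Choosing $j_0$ opposite $x$ proves (b).

For (c), use that $Z^2w_x$ is independent of $t_x$ when $y=x$, and use (2.12) otherwise. Its first two terms are bounded by Lemma 2 and (b). In the third, $|\partial_y(\psi_x^A/\bar A_x)|\lesssim1/{\rm dist}(x,y)$ by (2.7) and (4.1). The factor $\bar\varphi_y-\bar\varphi_x$ is bounded by (4.4), or by (a) when $y$ is within $N/8$ of the cut. ∎

Now (4.2) yields self-averaging. For a fixed plane wave $s$, and $x$ as in (c),
$${\rm Var}\,B_j\lesssim\Delta N,\qquad\|w_x-\mathbb Ew_x\|_r\lesssim\sqrt\Delta,\qquad\sum_p\frac{{\rm Var}\,\hat u^B(p)}{1+N^2p^2}\lesssim\Delta N^2.\tag{4.6}$$
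For the last bound we used (2.9) and
$$W_x(B',B)=(\bar B'_xw_x-\bar B_xw'_x)/\bar A_x,\tag{4.7}$$
with the cut opposite $x$. Moreover $\mathbb E\tau_N$ is bounded, by Lemma 1, (2.9) and the decomposition $u^B=\ell v+\bar\varphi_0u^A$.

We return to a uniform mean and $j_0=-N/2$. Let $o_\varepsilon(1)$ denote a quantity whose $\limsup$ as $N\to\infty$ tends to zero with $\varepsilon$.

**Lemma 4.** *Let $s=\cos kx$ and $\rho=\mathbb E\,w_0(h^{<0})$. For $|j|\le\varepsilon N$, with $I$ the set of sites between $\frac12$ and $j$,*
$$\Big\|\varphi_j-\varphi_{1/2}-2\rho\,{\rm sign}(j)\sum_{x\in I}h_x\Big\|_r\le o_\varepsilon(1)\big(\sqrt{\Delta|I|}+|\mu||I|\big).$$

*Proof.* The expression is odd under reversal on $I$. Up to sign, its derivative with respect to $h_x$ is
$$(1-t_x^2)\big[w_x(h^{<j})+w_x(h^{<1/2})\big]-2\rho .$$
By (4.3) and (4.6), it suffices to show $\mathbb Ew_x=\rho+o_\varepsilon(1)$ for $|x|\le\varepsilon N$, whenever the means agree with those of $h^{<0}$ outside $[-\varepsilon N,\varepsilon N]$.

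Translate $x$ to the origin. This changes three things:

1. The wave $s$ changes by $O(\varepsilon)$ in norm.
2. The cut moves by at most $\varepsilon N$. We move it back with (4.5), where $A_j=1+o_\varepsilon(1)$ and, by (4.3), $\|B_j\partial_0\ln A_j\|_r\lesssim\sqrt\Delta+\varepsilon$.
3. After these operations, the means differ from those of $h^{<0}$ on $O(\varepsilon N)$ sites. By Lemma 3(c), this changes $\mathbb Ew_0$ by at most a constant times $|\mu|\big(1+\sum_{d\le\varepsilon N}g(d)\big)=o_\varepsilon(1)$. ∎

## 5. The reflection amplitude

It is enough to prove the theorem along a subsequence of any given sequence. For $s=e^{ikx}$, translation invariance makes $\mathbb Eu_x$ and $\mathbb EB_j/\sqrt N$ plane waves. We may assume that their amplitudes converge to $\tau_K$ and $\beta_K$ for every $K$. By reflection symmetry and reality, both are odd in $K$ and imaginary. For the moment, define $\Psi_K=1-ic_K\tau_K$, which is real and even.

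### The functional equation

Apply (2.8) with $t=t'$ to the waves $k$ and $k'$. With $q=k+k'$, its Fourier transform reads
$$\frac{2i\sin(q/2)}N\sum_je^{-iqj}B_jB'_j=\frac2N\big[\hat u(k)+\hat u'(k')\big]-\frac{2i}{N^2}\sum_p\big[C(p)+C(q-p)\big]\hat u(p)\hat u'(q-p).$$
Take the average. By Section 3,
$$|C(p)+C(q-p)|\lesssim(1+N^2p^2)^{-1}+N^{-1}.$$
The covariances weighted by the first term contribute $O(\Delta)$, by (4.6). Those weighted by the second contribute $O(t_*^2)$, by Parseval's identity and $u=t\bar B$. Hence
$$i(K+K')\beta_K\beta_{K'}=2(\tau_K\Psi_{K'}+\tau_{K'}\Psi_K).$$
Adding the same equation with $K'\to-K'$ gives
$$iK'\beta_{K'}\beta_K=2\tau_K\Psi_{K'}\qquad\text{for all }K,K'.\tag{5.1}$$

One possibility is $\Psi\equiv0$, the fixed boundary condition, which we exclude below. Otherwise pick $K'$ with $\Psi_{K'}\ne0$ and define the real number $H=iK'\beta_{K'}/2\Psi_{K'}$. Then (5.1) forces, for all $K$,
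$$\tau_K=H\beta_K,\qquad iK\beta_K=2H\Psi_K,\qquad\Psi_K=(1+2H^2c_K/K)^{-1}.\tag{5.2}$$
This is the solution for a uniform field $H$. It remains to find $H$.

### The renormalized field

Take $s=\cos kx$ and $\zeta=0$, consider the solution $B-\bar\varphi_0A$, and write $\Psi=\Psi_K$. All limits below are in probability. By (4.6) and (5.2), with $X=j/N$,
$$B_j/\sqrt N\to\mathcal B(X)=(2H\Psi/K)\sin KX .$$
In particular $\bar\varphi_0=o(\sqrt N)$. Each Fourier coefficient of $u^A$ is $O(\sqrt N)$ by (2.9). Hence the coefficients $\hat u/N$ converge to those of $H\mathcal B$.

Along a further subsequence, $\rho$ and $A_{1/2}$ converge to constants. Let $R$ be the product of their limits. By (2.11), $\psi_0\to R$.

Lemmas 2 and 4 at $j\approx\varepsilon N$ give $\mathcal B(\varepsilon)=2\hat\mu R\varepsilon+o(\varepsilon)$, that is,
$$\hat\mu R=H\Psi.\tag{5.3}$$

We now take the limit of the sum rule (3.1). Put $\ell_\infty(X)=\pi^{-1}\sin\pi X$. The part of $\sum\gamma_ja_j^2$ with $|j|>\varepsilon N$ converges to the corresponding part of $\int\mathcal B^2/\ell_\infty^2$.

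For $|j|\le\varepsilon N$ we have $a_j=A_j(\varphi_j-\bar\varphi_0)$, and $\|\bar\varphi_0-\varphi_{1/2}\|_r\lesssim t_*$. By Lemmas 2 and 4, we may replace $a_j$ by $\pm2RS_j$, where $S_j=\sqrt\Delta\sum_{x\in I}\omega_x$, at a total cost $o_\varepsilon(1)$. The mean of $\sum\gamma_jS_j^2$ tends to $2\lambda$. Its variance is $O(\Delta^2\ln N)$, because ${\rm Cov}(S_j^2,S_{j'}^2)\lesssim\Delta^2\min(j^2,j'^2)$. Therefore
$$\sum_j\gamma_ja_j^2\to\int_{-1/2}^{1/2}\frac{\mathcal B^2}{\ell_\infty^2}\,dX+8\lambda R^2.\tag{5.4}$$

Next let $Y=H\mathcal B/\ell_\infty$, a trigonometric polynomial. For fixed $P=Np$, the function $N(e^{-ipx}-1)/\ell(x)$ is a fixed trigonometric polynomial in $X$. Thus
$$\hat v(p)=\hat Y(P)+\vartheta+o(1),\qquad\vartheta=\hat v(0)-\hat Y(0),$$
and $\vartheta$ is bounded by Lemma 1. The bound (3.5) lets us pass to the limit in $V_+$, while the terms with $V_-$ are $O(t_*)$. So $v$ may be replaced by $Y+\vartheta\delta_0$ in (3.1) and (3.2).

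The smooth solution (5.2) satisfies the continuum form of (2.3). The computation leading to (3.1) and (3.2) gives for it
$$V_\infty(Y,Y)+\tfrac12\int\mathcal B^2/\ell_\infty^2=2\int\chi sY,\qquad\Psi=1-V_\infty(\delta_0,Y).$$
Subtract these identities and use (5.4) and $V_\infty(\delta_0,\delta_0)=\alpha$. Up to $o(1)$,
$$\alpha\vartheta^2-2\vartheta\Psi+4\lambda R^2=0,\qquad R=\Psi-\alpha\vartheta .$$
Eliminating $\vartheta$ gives
$$R^2(1+4\alpha\lambda)=\Psi^2.\tag{5.5}$$
Since $\Psi\neq0$, equations (5.3) and (5.5) yield $H^2=\hat\mu^2/(1+4\alpha\lambda)$.

We can now exclude $\Psi\equiv0$. Multiply all fields by a factor in $[0,1]$. The argument so far applies to any sequence of such factors. Hence every limit point of the real number
$$1-iC(\pi/N)\,\mathbb E\tau_N(\pi,\pi)$$
is either $0$ or at least $\Psi_*=(1+2\hat\mu^2c_\pi/\pi)^{-1}$. This number is continuous in the factor and equals $1$ when the factor vanishes. If it tended to $0$ for the factor $1$, some sequence of factors would make it equal to $\Psi_*/2$, a contradiction.

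Together with (4.6), this proves (2.5).

### Fluctuations

For $s=e^{ikx}$, the quantity $w_0/\bar A_0$ is self-averaging, and its sine part has zero mean by reflection. If $\hat\mu\neq0$, it therefore tends to $H\Psi_K/\hat\mu$, by (5.3). Equations (2.9), (4.7) and (5.2) then give, in mean square,
$$\sqrt N\,\frac{\partial\tau_N(K,K')}{\partial h_0}\to\frac H{\hat\mu}\big(\beta_K\Psi_{K'}+\beta_{K'}\Psi_K\big)=-\frac{2i\hat\mu\,\Psi_K\Psi_{K'}}{1+4\alpha\lambda}\Big(\frac1K+\frac1{K'}\Big).$$
If $\hat\mu=0$, the limit is zero because $\beta=0$. Translation to the site $x$ supplies the factor $e^{i(k'-k)x}$. Applying (4.2) to the difference of the two sides of (2.6) completes the proof. ∎

## 6. Conclusions

In the limit (1.1) the random boundary reflects elastically, with the amplitude (1.2). The lowest-order flow of [5,6] is exact for all finite $\lambda$, both for the mean field and for the variance. Since $\kappa\ge1$, the disorder produces no new pole in the physical strip. For large $\lambda$ the lattice constant $\alpha$ drops out:
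$$\kappa-1\simeq\frac{\pi\mu^2}{2m\Delta\ln(1/m)} .$$

The amplitudes of [4] do not arise in this limit. They also meet an algebraic obstruction at any $\Delta$, of the kind found for defect lines in [15]. With the bulk matrix $S_{ab}=1-2\delta_{ab}$ used in [4], the boundary Yang–Baxter equation reads
$$\mathcal R_{ac}(\theta_1)\,\mathcal R_{bd}(\theta_2)\,(S_{ab}S_{cb}-S_{ad}S_{cd})=0 .$$
Taking $b=a$, with $a,c,d$ distinct, shows that the replica-changing amplitude must vanish for every integer $n\ge3$. The amplitude proposed in [4] does not vanish.

Our proof requires $\Delta\to0$ with $\Delta\ln\xi$ bounded, and it concerns the even part of the boundary state above the critical temperature. It does not cover the continuum limit at fixed $\Delta$, the odd part of the boundary state, or the ordered phase.

## Appendix A

We prove (3.5). Keep the solution and the function $v$ that belong to the base point $0$. Let $f(r)=\frac\pi N\cot\frac{\pi r}N$ and $\zeta=\xi+i\eta$, with $1\le\eta\le N$. Here $\xi$ is a real coordinate, and all integrals run over $0\le\xi\le N$. Then
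$$\frac{u_x}{\ell(x-\zeta)}=\ell(\zeta)\,e_x,\qquad e_x=v_x\,[f(x-\zeta)+f(\zeta)],$$
and (3.1) at the point $\zeta$ becomes
$$V_+(e,e)=V_-(e,e)+\frac{4\langle s\cos(\pi x/N),e\rangle}{\ell(2\zeta)}-\frac{\sum_j\gamma_ja_j^2}{2\ell(\zeta)^2},\qquad|\gamma_j|\lesssim|\ell(j-\zeta)|^{-2}.$$
The integrals of $|f(x-\zeta)|^2$ and $|\ell(2\zeta)|^{-2}$ are $\lesssim1/\eta$. That of $|\ell(j-\zeta)\ell(\zeta)|^{-2}$ is $\lesssim1/[\eta(1+j^2)]$. With (3.4), this gives
$$\int|V_+(e,e)|\lesssim\eta^{-1}+\eta^{-1/2}\Big(\int\sum_p\nu_p|\hat e(p)|^2\Big)^{1/2}.$$

Put $D^2=\sum_p\nu_p|e^{ip\xi}\hat e(p)-\hat e(0)|^2$. Since $\sum\nu_p\asymp1$,
$$|\hat e(0)|^2\lesssim|V_+(e,e)|+D^2,\qquad\sum_p\nu_p|\hat e(p)|^2\lesssim|\hat e(0)|^2+D^2 .$$
Therefore $\int D^2\lesssim1/\eta$ implies $\int|\hat e(0)|^2\lesssim1/\eta$.

The part $f(\zeta)v$ of $e$ contributes $\lesssim1/\eta$ to $\int D^2$. For the other part, set $\Lambda=N/\eta$ and $\hat v_n=\hat v(2\pi n/N)$. Let $\Theta_n$ equal $e^{-2\pi n/\Lambda}$, $\frac12$ or $0$ according as $n>0$, $n=0$ or $n<0$. By the Fourier series of the cotangent, the transform of $v\,f(\cdot-\zeta)$ at $p=2\pi l/N$, multiplied by $e^{ip\xi}$, is
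$$\frac{2\pi i}N\sum_{n\in\mathbb Z}\Theta_{n-l}\,e^{2\pi in\xi/N}\,\hat v_n .$$
We have
$$\sum_l\frac{|\Theta_{n-l}-\Theta_n|^2}{1+l^2}\lesssim\frac\Lambda{1+n^2}.$$
For $|l|<|n|/2$, this follows from $|\Theta_{n-l}-\Theta_n|\lesssim(|l|/\Lambda)e^{-\pi|n|/\Lambda}$. For $|l|\ge|n|/2$, it follows from $\sum_l\Theta_l^2\lesssim\Lambda$ and $|n|\Theta_n^2\lesssim\Lambda$.

Parseval's identity in $\xi$ now gives
$$\int D^2\lesssim\frac\Lambda N\sum_n\frac{|\hat v_n|^2}{1+n^2}\lesssim\frac1\eta .$$
Applied to $\hat e(0)$, it then gives $N^{-1}\sum_n\Theta_n^2|\hat v_n|^2\lesssim1/\eta$. As $v$ is real,
$$\sum_{|n|\le\Lambda}|\hat v_n|^2\lesssim\Lambda\qquad(1\le\Lambda\le N).$$
Summing over dyadic ranges of $n$ proves (3.5).
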